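\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Op}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{\mathfrak{D}}

\begin{document}
\allowdisplaybreaks

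\title{Sharp rates and coefficients for the expansion of the spectrum\\ in the weak disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider periodic elliptic operators of arbitrary order with a non-monotone random perturbation of size $\e$. For linear coupling and random variables of both signs we prove that the bottom of the almost sure spectrum either stays fixed or moves by an amount of exact order $\e^r$ with a rational $r\geqslant1$. Every such $r$ occurs. For general coupling we find the coefficient of $\e$ at every spectral edge, and the coefficient of $\e^2$ at every simple non-degenerate edge attained at one quasimomentum. If the linear term of the perturbation has zero mean in the edge state, the latter coefficient is the ground state energy of an explicit classical spin system.
\end{abstract}

\section{Introduction}

A crystal with impurities is commonly modelled by a periodic elliptic operator with an independent random perturbation in each periodicity cell. By ergodicity almost all realizations have the same spectrum. If the perturbations carry a small coupling constant $\e$, this set $\Sigma_\e$ is close to the spectrum of the periodic operator, and its edges move as $\e$ grows. Localization is usually proved in narrow intervals adjacent to these edges, so one needs to know where they are. Without monotonicity this is an optimization problem over all configurations of the random variables.

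Borisov, Hoecker-Escuti and Veseli\'c \cite{BHV18} studied this problem for elliptic operators of any order and abstract single cell perturbations. They bounded $\inf\Sigma_\e$ from above by testing with constant configurations, and from below by decoupling the cells. The lower bound needs two hypotheses, called (A1) and (A2), on an auxiliary boundary value problem. Under these hypotheses the two bounds agree to first order in $\e$, but in general not to second order. The question behind \cite{BHV18} is whether the spectrum can expand more slowly than quadratically, and a sufficient condition excluding this is given there.

The \emph{aim of this paper} is to determine all possible rates, and to replace the bounds by asymptotics with exact coefficients.

Let us describe what else is known. The lattice version of the problem is treated in \cite{BHV16}. There it is pointed out that a degenerate minimum of the band function may affect the rate, and matching lower bounds and internal band edges are named as open problems. Klopp \cite{Kl} proved weak disorder localization at non-degenerate simple band edges for single site potentials of indefinite sign. Najar \cite{Na} identified a minimizing configuration for a class of alloy type potentials at small coupling, and Klopp and Nakamura \cite{KN} determined the spectral minimum under reflection symmetry.

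The closest later result is due to Borisov, T\"aufer and Veseli\'c \cite[Thm.~2.3]{BTV}. It concerns the Laplacian with a transversal potential in a layer, under an assumption on the boundary values of the perturbed ground state. They prove that a constant configuration is optimal if the linear coefficient is negative, or if it vanishes and an additional inequality holds. That inequality excludes random variables with a symmetric range, a case listed as open in \cite[Rem.~2.2]{BTV}.

The present paper adds the following.
\begin{itemize}
\item The linear coefficient is found at every spectral edge, without (A1), (A2) or any non-degeneracy (Theorem~\ref{th1}). It can differ from the one given by constant configurations.
\item For linear coupling and random variables of both signs, the possible rates of expansion at the bottom are exactly the powers $\e^r$ with rational $r\geqslant1$ (Theorem~\ref{th2}). The band functions may be arbitrarily degenerate.
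\item At a simple non-degenerate edge attained at one quasimomentum, a constant configuration is exactly optimal when the first order term is present (Theorem~\ref{th3}). This extends the linear case of \cite{BTV} to general periodic operators and to internal edges.
\item When that term vanishes, the exact quadratic coefficient is found for every bounded distribution (Theorem~\ref{th4}). It can lie strictly between the two bounds of \cite{BHV18}.
\end{itemize}

Several ideas are borrowed. Comparison with a perturbed periodic operator appears in \cite{BTV}, although we use no auxiliary boundary conditions. Deriving rational exponents from resolution of singularities is classical, see e.g.\ \cite{At}. Lemma~\ref{lm:normal} is a simple relative of the diagonalization theorem of Kurdyka and Paunescu \cite{KP}. The layering in Lemma~\ref{lm:layer} is a lattice version of the laminates used to relax double-well energies \cite{Ko}.

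\section{Model and main results}

The model is that of \cite{BHV18}. Let $\Gamma\subset\RR^d$ be a lattice of rank $n\geqslant1$, let $\Pi$ be a $\Gamma$-invariant domain with $C^{2m}$ boundary, and let $\square$ be a periodicity cell. In $L_2(\Pi)$ we consider a uniformly elliptic operator
\[
\Op_0=\sum_{|\alpha|,|\beta|\leqslant m}(-1)^{|\alpha|}\partial^\alpha a_{\alpha\beta}\partial^\beta,
\qquad a_{\alpha\beta}=\overline{a_{\beta\alpha}}\in C^{|\alpha|}(\overline\Pi),
\]
with periodic coefficients and Dirichlet conditions. Put $Y:=L_2(\square)$. Let $X$ be the space of functions in $W_2^{2m}(\square)$ obeying the Dirichlet conditions on $\partial\square\cap\partial\Pi$.

We identify a function $u$ on $\Pi$ with the sequence $u_k:=u(\cdot+k)|_\square$, $k\in\Gamma$, and then $\Gamma$ with $\ZZ^n$. The symbols $\|\cdot\|$, $(\cdot,\cdot)$ refer to $Y$ or $\ell^2(\Gamma;Y)$, and $\|\cdot\|_X$ refers to $X$ or $\ell^2(\Gamma;X)$. On the torus $\TT:=\RR^n/2\pi\ZZ^n$ with normalized measure we use the transform $\widehat u(\theta):=\sum_k e^{-\iu\theta\cdot k}u_k$. The mean value of an almost periodic sequence is
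\[
\la F\ra=\la F_k\ra:=\lim_{N\to\infty}N^{-n}\sum_{k\in B_N}F_k,\qquad B_N:=\{0,\dots,N-1\}^n.
\]

We fix a \emph{spectral edge}, that is, a point $\Lambda_0\in\sigma(\Op_0)$ such that $(\Lambda_0-2z,\Lambda_0)\cap\sigma(\Op_0)=\emptyset$ for some $z>0$. We use the following properties of $\Op_0$.
\begin{itemize}
\item[(F1)] $\Op_0$ is self-adjoint, and its domain with the graph norm embeds continuously in $\ell^2(\Gamma;X)$.
\item[(F2)] The transform $u\mapsto\widehat u$ decomposes $\Op_0$ into self-adjoint operators $\Op_0(\theta)$ in $Y$. The resolvent $(\Op_0(\theta)-\iu)^{-1}\colon Y\to X$ is bounded and real analytic in $\theta\in\TT$.
\item[(F3)] $\Lambda_0$ is not in the essential spectrum of any $\Op_0(\theta)$.
\end{itemize}
Here $\Op_0(\theta)$ carries quasiperiodic conditions on the lateral boundary. For a bounded cell these are standard facts of Floquet theory \cite{Ku}. For an unbounded cell we assume them. We denote
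\[
\cN_\theta:=\ker(\Op_0(\theta)-\Lambda_0),\qquad Z:=\{\theta\in\TT:\ \cN_\theta\ne\{0\}\}.
\]

Let $\mathfrak S$ be the real Banach space of bounded operators $X\to Y$ which are symmetric in $Y$. The single cell perturbation is
\[
\cL(t)=t\cL_1+t^2\cL_2+t^3\cL_3(t),
\]
where $\cL_1,\cL_2\in\mathfrak S$ and $\cL_3$ is a continuous $\mathfrak S$-valued function near $t=0$. Let $\omega_k$, $k\in\Gamma$, be independent bounded random variables with a common distribution $\mu$. Put $s_-:=\min\supp\mu$, $s_+:=\max\supp\mu$ and $\Omega:=(\supp\mu)^\Gamma$. For $\xi\in\Omega$ and small $\e>0$ we define on $\Dom(\Op_0)$
\[
\Op_\e(\xi):=\Op_0+\bigoplus_{k\in\Gamma}\cL(\e\xi_k).
\]
By \cite[Thm.~2.1, Lm.~4.2]{BHV18}, the spectrum of $\Op_\e(\omega)$ coincides almost surely with a closed set $\Sigma_\e$, and
\begin{equation}\label{eq:union}
\Sigma_\e=\bigcup_{\xi\in\Omega}\sigma(\Op_\e(\xi)).
\end{equation}
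We study the perturbed edge
\[
E_\e:=\min\big(\Sigma_\e\cap[\Lambda_0-z,\infty)\big).
\]
If $\Lambda_0=\inf\sigma(\Op_0)$, then $E_\e=\inf\Sigma_\e$ for small $\e$, by relative boundedness. Upper ends of spectral bands are covered by changing the sign of all operators.

Our first result gives the linear term. For $\varphi\in X$ and $u\in\ell^2(\Gamma;X)$ let
\[
q(\varphi):=\min_\pm s_\pm(\cL_1\varphi,\varphi),\qquad \fq(u):=\sum_kq(u_k).
\]

\begin{theorem}\label{th1}
At every spectral edge $E_\e=\Lambda_0+\kappa_1\e+o(\e)$, where
\begin{equation}\label{eq:k1}
\kappa_1=\lim_{\delta\to+0}\inf\big\{\fq(u):\ u\in\Dom(\Op_0),\ \|u\|=1,\ \|(\Op_0-\Lambda_0)u\|\leqslant\delta\big\}.
\end{equation}
If $Z$ is finite, this is a finite-dimensional minimum:
\begin{equation}\label{eq:k1fin}
\kappa_1=\min\Big\{\Big\la q\Big(\sum_{\theta\in Z}e^{\iu\theta\cdot k}\varphi_\theta\Big)\Big\ra:\ \varphi_\theta\in\cN_\theta,\ \sum_{\theta\in Z}\|\varphi_\theta\|^2=1\Big\}.
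\end{equation}
\end{theorem}

For Schr\"odinger operators in $\RR^d$, $d\geqslant2$, with a generic periodic potential, $Z$ is finite at the ends of every gap \cite{TY}.

To describe the rate, let $\Lambda_0=\inf\sigma(\Op_0)$. For $0<\lambda\leqslant1$ and $\varphi\in\Dom(\Op_0(\theta))$ put
\begin{gather*}
\|\varphi\|_{\theta,\lambda}^2:=\|(\Op_0(\theta)-\Lambda_0)\varphi\|^2+((\Op_0(\theta)-\Lambda_0)\varphi,\varphi)+\lambda\|\varphi\|^2,\\
M(\lambda):=\sup\big\{|(\cL_1\varphi,\varphi')|:\ \theta,\theta'\in\TT,\ \|\varphi\|_{\theta,\lambda}\leqslant1,\ \|\varphi'\|_{\theta',\lambda}\leqslant1\big\}.
\end{gather*}
The function $M$ involves only one cell and does not depend on $\mu$. We write $\asymp$ for two-sided estimates with positive constants.

\begin{theorem}\label{th2}
Let $\Lambda_0=\inf\sigma(\Op_0)$, $\cL(t)=t\cL_1$ and $s_-<0<s_+$. Then exactly one of the following holds.
\begin{itemize}
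\item[(a)] $M$ is bounded, and $\inf\Sigma_\e=\Lambda_0$ for all small $\e$.
\item[(b)] There is a rational number $r\geqslant1$ such that for small $\lambda$ and $\e$
\[
M(\lambda)\asymp\lambda^{-1/r},\qquad \Lambda_0-\inf\Sigma_\e\asymp\e^r.
\]
\end{itemize}
Every rational $r\geqslant1$ occurs, already for ordinary differential operators.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th2} let $\cN\subset X$ be the linear span of all $\cN_\theta$.
\begin{itemize}
\item[(i)] Case (b) holds with $r=1$ if and only if the form $(\cL_1\cdot,\cdot)$ does not vanish identically on $\cN$.
\item[(ii)] If $\cL_1\cN\ne\{0\}$, then (b) holds with $r\leqslant2$.
\item[(iii)] Let $Z$ be finite and $\Op_0(\theta)-\Lambda_0\geqslant c\dist(\theta,Z)^2$ with $c>0$. Then (a) holds if $\cL_1\cN=\{0\}$, and otherwise $r\in\{1,2\}$.
\end{itemize}
\end{corollary}

We return to general edges and general $\cL(t)$. We call the edge \emph{regular} if $Z=\{\theta_0\}$, $\dim\cN_{\theta_0}=1$, and the eigenvalue $\Lambda(\theta)$ of $\Op_0(\theta)$ near $\Lambda_0$ satisfies
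\[
\Lambda(\theta_0+p)=\Lambda_0+Q(p)+O(|p|^3)
\]
with a positive definite quadratic form $Q$. The bottom of the spectrum is regular for periodic Schr\"odinger operators in $\RR^d$ \cite{KS}. By separation of variables it is also regular for the operators of \cite{BTV}.

At a regular edge let $\psi(\theta)$ be a normalized eigenfunction for $\Lambda(\theta)$, analytic near $\theta_0$. Let $\psi_0:=\psi(\theta_0)$, and let $S$ be the inverse of $\Op_0(\theta_0)-\Lambda_0$ on $\{\psi_0\}^\perp$. We define
\begin{gather*}
\Lambda_1:=(\cL_1\psi_0,\psi_0),\qquad f:=\cL_1\psi_0-\Lambda_1\psi_0,\\
b_0:=(Sf,f),\qquad b_1(p):=(p\cdot\nabla_\theta\psi(\theta_0),f),\qquad b_2:=(\cL_2\psi_0,\psi_0),\\
J_0:=b_0+\max_{p\in\RR^n\setminus\{0\}}\frac{(\RE b_1(p))^2}{Q(p)}.
\end{gather*}
The quadratic coefficient in the upper bound of \cite{BHV18} is $\Lambda_2=b_2-b_0$.

\begin{theorem}\label{th3}
Let the edge be regular and $\Lambda_1\ne0$. Let $s_*\in\{s_-,s_+\}$ minimize $s_\pm\Lambda_1$. Then
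\begin{equation}\label{eq:lin}
E_\e=\Lambda_0+\e s_*\Lambda_1+\e^2s_*^2(b_2-J_0)+O(\e^3).
\end{equation}
If $\cL_3$ is Lipschitz continuous, then for all small $\e$ the number $E_\e$ is the lowest spectral point above $\Lambda_0-z$ of the periodic operator $\Op_\e(\xi)$ with $\xi_k\equiv s_*$.
\end{theorem}

For $\Lambda_1=0$ all configurations compete at order $\e^2$. We introduce the function
\[
J(p):=\big((\Op_0(\theta_0+p)-\Lambda_0)^{-1}f,f\big),\quad p\in\TT\setminus\{0\},\qquad J(0):=J_0.
\]
It is bounded, see \eqref{eq:Jsing}, but in general discontinuous at zero. A periodic configuration is a finite sum $\xi_k=\sum_p\widetilde\xi(p)e^{\iu p\cdot k}$, and we assign to it the energy per site
\[
\cE(\xi):=b_2\la\xi^2\ra-\sum_pJ(p)|\widetilde\xi(p)|^2.
\]

\begin{theorem}\label{th4}
Let the edge be regular and $\Lambda_1=0$. Then
\[
E_\e=\Lambda_0+\kappa_2\e^2+o(\e^2),\qquad \kappa_2:=\inf\{\cE(\xi):\ \xi\in\Omega\text{ is periodic}\}.
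\]
\end{theorem}

\begin{remark}
The terms $\cL_2,\cL_3$ change $E_\e$ by $O(\e^2)$. Hence the rate in Theorem~\ref{th2}(b) persists for nonlinear coupling whenever $r<2$. We do not classify the rates at non-regular internal edges, and we do not compute the quadratic coefficient when $Z$ has several points.
\end{remark}

\section{Examples}\label{s:ex}

In this section $\Pi=\RR$, $\square=(0,1)$, $D=-\iu\,d/dx$, $\cL(t)=t\cL_1$ and $\Lambda_0=0$. We put $W(x):=\sin^2\pi x$, so that $W'(x)=\pi\sin2\pi x$ has zero mean.

\paragraph{All rational rates.}
Let $\Op_0=D^{2m}$ and $\cL_1=D^a\rho D^a$, where $0\leqslant a<m$ is an integer, $\rho\in C_0^\infty(0,1)$ is real and $\int\rho=1$. We expand $\varphi\in\Dom(\Op_0(\theta))$ in the functions $e^{\iu(\theta+2\pi j)x}$ and use $p^{2a}\lambda^{1-a/m}\leqslant p^{2m}+\lambda$. This gives
\begin{equation}\label{eq:interp}
\|D^a\varphi\|\leqslant\lambda^{-(m-a)/(2m)}\|\varphi\|_{\theta,\lambda}.
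\end{equation}
Thus $M(\lambda)\leqslant C\lambda^{-(m-a)/m}$. Taking both test functions equal to $e^{\iu\theta x}$ with $\theta=\lambda^{1/(2m)}$ gives the reverse estimate. Hence $r=m/(m-a)$, which can be any rational number $\geqslant1$. For $m=3$, $a=2$ the expansion is cubic.

\paragraph{A fractional rate for a potential.}
Let $\Op_0=D^4$, and let $\cL_1$ be multiplication by $W'$. Integration by parts and \eqref{eq:interp} give $M(\lambda)\leqslant C\lambda^{-3/4}$. The test functions $1$ and $e^{\iu\theta x}$, $\theta=\lambda^{1/4}$, show that this is sharp. So $-\inf\Sigma_\e\asymp\e^{4/3}$.

The lower bound of \cite{BHV18} would be of order $\e^2$ here, but (A2) fails. That hypothesis is asserted in \cite[Sect.~2]{BHV18} for all operators in $\RR^d$ without lower order terms. The assertion needs $m=1$, because the auxiliary form vanishes on all polynomials of degree less than $m$.

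\paragraph{Two minima.}
Let $\Op_0=(D^2-1)^2$, with the same $\cL_1$. Then $Z=\{\pm1\}$ and $\cN_{\pm1}=\mathbb Ce^{\pm\iu x}$. The linear coefficient in the upper bound of \cite{BHV18} is zero. Put $w:=\int_0^1W'e^{2\iu x}\,dx\ne0$. For $U_k=c_+e^{\iu(x+k)}+c_-e^{-\iu(x+k)}$ we have $(\cL_1U_k,U_k)=2\RE(c_+\overline{c_-}we^{2\iu k})$. The numbers $2k$ are equidistributed modulo $2\pi$, so \eqref{eq:k1fin} yields
\[
\kappa_1=-(s_+-s_-)|w|/\pi.
\]

\paragraph{The quadratic coefficient for a Schr\"odinger operator.}
Let $\Op_0=D^2$, again with $\cL_1=W'$, and let $s_+=1$, $-1\leqslant s_-<1$. Then $\psi(\theta)=e^{\iu\theta x}$, $\Lambda_1=0$ and $b_1(p)=-\iu p/2$. Parseval's identity gives $J(p)=\|W\|^2=\frac38$ for $p\ne0$ and $J_0=b_0=\frac38-\frac14=\frac18$. Therefore
\[
\cE(\xi)=-\tfrac38\la\xi^2\ra+\tfrac14\la\xi\ra^2.
\]
We have $\xi_k^2\leqslant(1+s_-)\xi_k-s_-$, with equality for $\xi_k=s_\pm$. Minimizing over $\la\xi\ra$ we find
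\[
\kappa_2=\begin{cases}\frac38s_--\frac9{64}(1+s_-)^2,& s_-\leqslant\frac13,\\[2pt] -\frac18,& s_-\geqslant\frac13.\end{cases}
\]
The upper and lower bounds of \cite{BHV18} have the coefficients $-\frac18$ and $-\frac38$. For $s_-=0$ the true value is $-\frac9{64}$, attained when three quarters of the $\xi_k$ equal $1$ and the rest equal $0$. The additional inequality of \cite{BTV} reads $s_->\frac13$ in this example. For $s_-<\frac13$ and small $\e$ no constant configuration is optimal.

\section{The linear term: Proof of Theorem~\ref{th1}}\label{s:lin}

From now on $\Lambda_0=0$. The letters $c,C$ denote positive constants independent of $\e$, $\lambda$, $\xi$, $\theta$ and of the functions being estimated. We start with three lemmas used in all the proofs.

Let $V=\bigoplus V_k$ with $V_k\in\mathfrak S$ uniformly small. By (F1) and the Neumann series, $\Op_0+V$ has no spectrum in $[-\frac74z,-\frac14z]$. On this interval its resolvent is uniformly bounded as an operator into $\ell^2(\Gamma;X)$, and it is Lipschitz continuous in $V$. In particular, the lowest spectral point above $-z$ is Lipschitz continuous in $V$, and $E_\e=O(\e)$.

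We compare $\Op_\e(\xi)$ with a periodic \emph{reference operator}
\[
H:=\Op_0+\bigoplus_kK-e_K.
\]
Here $K\in\mathfrak S$ has norm $O(\e)$, and $e_K=O(\e)$ is the lowest spectral point of $\Op_0+\bigoplus K$ above $-z$. Let
\[
g(x):=\frac{zx}{x+z},\qquad A:=g(H),\qquad G:=z(H+z)^{-1}.
\]
The operator $A$ is bounded and non-negative, $G$ is bounded into $\ell^2(\Gamma;X)$, and
\begin{equation}\label{eq:AG}
HG=A,\qquad G=I-z^{-1}A.
\end{equation}
The fibres $A(\theta)\colon Y\to Y$ and $G(\theta)\colon Y\to X$ are analytic in $\theta$.

\begin{lemma}\label{lm:red}
Let $V:=\bigoplus_k(\cL(\e\xi_k)-K)$ and $R:=(H+V+z)^{-1}$. Then
\[
g(E_\e-e_K)=\inf_{\xi\in\Omega}\ \inf_{\|u\|=1}\ff_\xi[u],\qquad
\ff_\xi[u]:=(Au,u)+(VGu,Gu)-(RVGu,VGu).
\]
\end{lemma}

\begin{proof}
Apply the resolvent identity twice and use the symmetry of $V$. This shows that $\ff_\xi$ is the form of $z-z^2R=g(\Op_\e(\xi)-e_K)$. The function $g$ is increasing and smaller than $z$ on $(-z,\infty)$, and it is larger than $z$ on $(-\infty,-z)$. The claim follows from the spectral mapping theorem and \eqref{eq:union}.
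\end{proof}

\begin{lemma}\label{lm:ker}
Let $0$ be an isolated eigenvalue of $H(\theta_1)$ with eigenprojection $P$. Then for all $\theta\in\TT$ and $\varphi\in\Dom(H(\theta))$
\[
\|\varphi-P\varphi\|_X\leqslant C\big(\|H(\theta)\varphi\|+|\theta-\theta_1|\,\|\varphi\|\big).
\]
The constant is uniform in $K$ if the eigenvalue is uniformly isolated.
\end{lemma}

\begin{proof}
The function
\[
\phi:=\varphi-G(\theta_1)\varphi=z^{-1}G(\theta)H(\theta)\varphi+(G(\theta)-G(\theta_1))\varphi
\]
obeys the stated bound in $X$. Since $\phi=z^{-1}A(\theta_1)\varphi$, we have $\|(I-P)\varphi\|\leqslant C\|\phi\|$. It remains to write $\varphi-P\varphi=\phi+G(\theta_1)(I-P)\varphi$.
\end{proof}

A \emph{Bloch sum} is a finite sum $U_k=\sum_je^{\iu\theta_j\cdot k}\phi_j$ with $\phi_j\in Y$. Its truncation is $U^N:=N^{-n/2}\mathbf 1_{B_N}U$. We let $(GU)_k:=\sum_je^{\iu\theta_j\cdot k}G(\theta_j)\phi_j$, and define $AU$ in the same way.

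\begin{lemma}\label{lm:packet}
$\|AU^N-(AU)^N\|+\|GU^N-(GU)^N\|_X\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that the fibre is a trigonometric polynomial in $\theta$. Then the difference is supported on $O(N^{n-1})$ cells and has size $O(N^{-n/2})$ on each. The general case follows by uniform approximation with Fej\'er means.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $K=0$. Since
\[
|q(\varphi)-q(\varphi')|\leqslant C(\|\varphi\|_X+\|\varphi'\|_X)\|\varphi-\varphi'\|_X,
\]
the functional $\fq$ is Lipschitz on bounded subsets of $\ell^2(\Gamma;X)$. The limit \eqref{eq:k1} exists by monotonicity and is finite. Minimizing over each $\xi_k$ in Lemma~\ref{lm:red} gives
\begin{equation}\label{eq:first}
E_\e=\inf_{\|u\|=1}\big\{(Au,u)+\e\fq(Gu)\big\}+O(\e^2).
\end{equation}
If $\|\Op_0u\|\leqslant\delta$, then $\|Au\|+\|Gu-u\|_X\leqslant C\delta$ by \eqref{eq:AG}. Letting $\delta\to0$ we get $E_\e\leqslant\kappa_1\e+C\e^2$.

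Conversely, let $u$ attain the infimum in \eqref{eq:first} up to $\e^2$. Then $(Au,u)\leqslant C\e$. So $\|\Op_0Gu\|=\|Au\|\leqslant C\e^{1/2}$ and $\|Gu\|\to1$. Hence $\fq(Gu)\geqslant\kappa_1-o(1)$, and the asymptotics follows.

Now let $Z$ be finite and denote the right-hand side of \eqref{eq:k1fin} by $\kappa$. For the Bloch sums $U$ appearing there, the averages $N^{-n}\sum_{l\in B_N}q(U_l)$ are uniformly Lipschitz functions on a finite-dimensional sphere. So they converge uniformly. Thus the minimum is attained, and by homogeneity
\begin{equation}\label{eq:unif}
N^{-n}\sum_{l\in B_N}q\Big(\sum_{\theta\in Z} e^{\iu\theta\cdot l}\varphi_\theta\Big)\geqslant(\kappa-\tau_N)\sum_{\theta\in Z}\|\varphi_\theta\|^2,\qquad\tau_N\to0,
\end{equation}
for all $\varphi_\theta\in\cN_\theta$. These sums satisfy $AU=0$ and $GU=U$. By Lemma~\ref{lm:packet}, the normalized functions $GU^N$ show that $\kappa_1\leqslant\kappa$.

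For the opposite inequality let $\|u\|=1$ and $\|\Op_0u\|\leqslant\delta$. Choose $\rho$ so small that the $\rho$-balls around the points of $Z$ are disjoint. Let $P_\theta$ be the projection onto $\cN_\theta$. Define $c^\theta\in\ell^2(\Gamma;\cN_\theta)$ and $u'$ by
\[
\widehat{c^\theta}(p):=\mathbf 1_{\{|p|<\rho\}}P_\theta\widehat u(\theta+p),\qquad u'_k:=\sum_{\theta\in Z}e^{\iu\theta\cdot k}c_k^\theta.
\]
Inside the balls we use Lemma~\ref{lm:ker}. Outside them $\Op_0(\theta)^{-1}\colon Y\to X$ is bounded by a constant $C_\rho$. Hence $\|u-u'\|_X\leqslant C\rho+C_\rho\delta$. Moreover $\|c^\theta_{\cdot+l}-c^\theta\|_X\leqslant C\rho|l|$ and $\sum_\theta\|c^\theta\|^2=\|u'\|^2$. By \eqref{eq:unif},
\begin{align*}
\fq(u')=N^{-n}\sum_{l\in B_N}\sum_kq(u'_{k+l})
&\geqslant\sum_kN^{-n}\sum_{l\in B_N}q\Big(\sum_{\theta\in Z} e^{\iu\theta\cdot(k+l)}c_k^\theta\Big)-CN\rho\\
&\geqslant(\kappa-\tau_N)\|u'\|^2-CN\rho.
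\end{align*}
We let $\delta\to0$, then $\rho\to0$, then $N\to\infty$, and obtain $\kappa_1\geqslant\kappa$.
\end{proof}

\section{The rate of expansion: Proof of Theorem~\ref{th2}}

We keep $K=0$. Now $\Op_0\geqslant0$, and $R\geqslant0$ in Lemma~\ref{lm:red}. By the spectral theorem,
\begin{equation}\label{eq:norm}
\|G(\theta)\phi\|^2_{\theta,\lambda}\asymp((A(\theta)+\lambda)\phi,\phi),\qquad\phi\in Y.
\end{equation}
A general configuration couples all quasimomenta at once, while $M$ involves only pairs. To pass from pairs to general configurations without loss, we separate the two quasimomenta by expanding in monomials.

We use Hironaka's theorem in the following form \cite[Cor.~4.9]{BM}. \emph{Let $h\not\equiv0$ be a real analytic function on a connected real analytic manifold $\mathcal M$. There is a proper surjective real analytic map $\varrho\colon\mathcal M'\to\mathcal M$, with $\dim\mathcal M'=\dim\mathcal M$, such that near each point of $\mathcal M'$, in suitable coordinates centred at that point, $h\circ\varrho$ is a monomial times a nowhere vanishing analytic function.}

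\begin{lemma}\label{lm:normal}
Let $\mathcal C:=[-1,1]^n$. There are finitely many real analytic maps $\pi\colon\mathcal C\to\TT$, called charts, whose images cover $\TT$ and for each of which
\[
T(y)^*A(\pi(y))T(y)=\sum_jw_j(y)^2P_j,\qquad y\in\mathcal C.
\]
Here $T(y)$ is an analytic family of boundedly invertible operators in $Y$, the $P_j$ are finitely many orthogonal projections with sum $I$, and each $w_j$ is zero or a monomial $y^\beta$, $\beta\in\ZZ_+^n$. Moreover, $G(\pi(y))T(y)\colon Y\to X$ is given on $\mathcal C$ by a power series whose coefficients have summable norms.
\end{lemma}

\begin{proof}
Let $B(y)\geqslant0$ be an analytic family of bounded operators, and suppose that $0$ is not in the essential spectrum of $B(y_0)$. Write $B$ in block form with respect to $(\ker B(y_0))^\perp\oplus\ker B(y_0)$. Near $y_0$,
\begin{equation}\label{eq:schur}
T^*BT=I\oplus(B_{22}-B_{21}B_{11}^{-1}B_{12}),\qquad
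T:=\begin{pmatrix}B_{11}^{-1/2}&-B_{11}^{-1}B_{12}\\0&I\end{pmatrix}.
\end{equation}
The second block is a non-negative analytic matrix of size $\dim\ker B(y_0)$.

We work with finite families of triples $(\mathcal M,\mathcal K,\pi)$. Here $\mathcal K$ is a compact subset of a connected manifold $\mathcal M$, the map $\pi\colon\mathcal M\to\TT$ is analytic, and the sets $\pi(\mathcal K)$ cover $\TT$. We start with $(\TT,\TT,\mathrm{id})$. Two operations preserve the covering property. We may cover $\mathcal K$ by finitely many arbitrarily small coordinate cubes. We may also first pull back by a map $\varrho$ as above, since $\varrho^{-1}(\mathcal K)$ is compact, and then pass to small cubes.

By (F3) and \eqref{eq:schur} we may assume that on each triple $A\circ\pi$ is analytically congruent to
\begin{equation}\label{eq:stage}
\Big(\bigoplus_jd_j(y)I\Big)\oplus B(y),
\end{equation}
with finitely many analytic functions $d_j\geqslant0$ and an analytic matrix $B\geqslant0$. If $\tr B\equiv0$, then $B=0$ is one more scalar block. Otherwise we apply Hironaka's theorem to $\tr B$. The entries of $B$ are bounded in modulus by $\tr B$, and an analytic function bounded by a multiple of a monomial is divisible by it. So locally $B=(\tr B)B'$, where $B'\geqslant0$ is analytic and has trace one. Applying \eqref{eq:schur} to $B'$ gives \eqref{eq:stage} with a smaller matrix block. After finitely many steps only scalar blocks remain.

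Finally we apply Hironaka's theorem to the product of those $d_j$ which do not vanish identically. By unique factorization of analytic germs, each of them becomes locally a monomial times a non-vanishing function. As $d_j\geqslant0$, the exponents are even and the function is positive, so it can be absorbed into $T$. We choose the cubes so small that the Taylor series converge absolutely, and rescale them to $\mathcal C$.
\end{proof}

\paragraph{The exponent.}
Let $i$ run over the finitely many pairs consisting of a chart and one of its indices $j$. We write $w_i$ for the corresponding $w_j$, and expand
\[
\Phi_i(y):=G(\pi(y))T(y)P_j=\sum_{\nu\in\ZZ_+^n}\Phi_{i\nu}y^\nu,\qquad\sum_{i,\nu}\|\Phi_{i\nu}\|_{Y\to X}<\infty.
\]
If $w_i=0$, put $\alpha_{i\nu}:=\frac12$. If $w_i=y^\beta$, let $\alpha_{i\nu}$ be the least number in $[0,\frac12]$ such that $\nu\geqslant(1-2\alpha_{i\nu})\beta$ componentwise. In this case $|y^\nu|\leqslant|w_i(y)|^{1-2\alpha_{i\nu}}$ on $\mathcal C$. The $\alpha_{i\nu}$ are rational and take finitely many values, and in both cases
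\begin{equation}\label{eq:mono}
|y^\nu|\leqslant\lambda^{-\alpha_{i\nu}}(w_i(y)^2+\lambda)^{1/2},\qquad y\in\mathcal C.
\end{equation}
We define the rational number
\begin{equation}\label{eq:alpha}
\alpha:=\max\big\{\alpha_{i\nu}+\alpha_{i'\nu'}:\ (\cL_1\Phi_{i\nu}\,\cdot\,,\Phi_{i'\nu'}\,\cdot\,)\not\equiv0\big\}\in[0,1],
\end{equation}
with $\alpha:=0$ if the set is empty. The sum of the $\Phi_{i'0}$ over one chart is $G(\pi(0))T(0)$, which has dense range in $Y$. Hence
\begin{equation}\label{eq:one}
\cL_1\Phi_{i\nu}\ne0\quad\Longrightarrow\quad\alpha_{i\nu}\leqslant\alpha.
\end{equation}

\begin{lemma}\label{lm:up}
We have $M(\lambda)\leqslant C\lambda^{-\alpha}$. Moreover, for $u\in\ell^2(\Gamma;Y)$ and $v=Gu$,
\[
\sum_k|(\cL_1v_k,v_k)|\leqslant C\lambda^{-\alpha}((A+\lambda)u,u),\qquad
\sum_k\|\cL_1v_k\|^2\leqslant C\lambda^{-2\alpha}((A+\lambda)u,u).
\]
\end{lemma}

\begin{proof}
For each $\theta$ take the first chart whose image contains $\theta$, and the lexicographically least $y$ with $\pi(y)=\theta$. This choice is Borel measurable. Given $\phi\in Y$, put $\phi^{i\nu}:=y^\nu P_jT(y)^{-1}\phi$ if $i$ belongs to this chart, and $\phi^{i\nu}:=0$ otherwise. By Lemma~\ref{lm:normal} and \eqref{eq:mono},
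\begin{equation}\label{eq:dec}
G(\theta)\phi=\sum_{i,\nu}\Phi_{i\nu}\phi^{i\nu},\qquad
\|\phi^{i\nu}\|^2\leqslant C\lambda^{-2\alpha_{i\nu}}((A(\theta)+\lambda)\phi,\phi),
\end{equation}
with $C$ independent of $i,\nu$. Together with \eqref{eq:norm} and \eqref{eq:alpha} this bounds $M$.

Now apply \eqref{eq:dec} to $\phi=\widehat u(\theta)$. The operators $\Phi_{i\nu}$ do not depend on $\theta$, so the inverse transform gives
\[
v_k=\sum_{i,\nu}\Phi_{i\nu}u_k^{i\nu},\qquad\|u^{i\nu}\|^2\leqslant C\lambda^{-2\alpha_{i\nu}}((A+\lambda)u,u).
\]
By the Cauchy--Schwarz inequality in $k$,
\[
\sum_k|(\cL_1v_k,v_k)|\leqslant C\sum\|\Phi_{i\nu}\|_{Y\to X}\|\Phi_{i'\nu'}\|_{Y\to X}\|u^{i\nu}\|\,\|u^{i'\nu'}\|,
\]
where the sum runs over the pairs admitted in \eqref{eq:alpha}. This proves the first estimate. The second follows from the triangle inequality and \eqref{eq:one}.
\end{proof}

\begin{lemma}\label{lm:low}
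If $\alpha>0$, then $M(\lambda)\geqslant c\lambda^{-\alpha}$ for small $\lambda$.
\end{lemma}

\begin{proof}
Take $(i,\nu),(i',\nu')$ attaining the maximum in \eqref{eq:alpha}, and $h,h'\in Y$ with $(\cL_1\Phi_{i\nu}h,\Phi_{i'\nu'}h')\ne0$. We define a scaling $y\mapsto y_\lambda$ and a number $\gamma$ as follows.
\begin{itemize}
\item If $\alpha_{i\nu}=0$, let $y_\lambda=y$ and $\gamma=0$.
\item If $w_i=0$, let $y_\lambda=y$ and $\gamma=\frac12$.
\item Otherwise $w_i=y^\beta$ and $\nu_l=(1-2\alpha_{i\nu})\beta_l$ for some $l$ with $\beta_l>0$. We multiply the coordinate $y_l$ by $\lambda^{1/(2\beta_l)}$ and let $\gamma=\frac12$.
\end{itemize}
In each case
\[
w_i(y_\lambda)^2+\lambda\leqslant2\lambda^{2\gamma},\qquad y_\lambda^\nu=\lambda^{\gamma-\alpha_{i\nu}}y^\nu.
\]
By \eqref{eq:norm}, the function $\varphi:=\Phi_i(y_\lambda)h$ satisfies $\|\varphi\|_{\pi(y_\lambda),\lambda}\leqslant C\lambda^\gamma$. Define $y'_\lambda,\gamma',\varphi'$ likewise.

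The quantity $(\cL_1\varphi,\varphi')$ is an absolutely convergent power series in $y$, $y'$ and a fixed root of $\lambda$. The coefficient of $\lambda^{\gamma+\gamma'-\alpha}$ is a power series in $(y,y')$ with a non-zero term $y^\nu y'^{\nu'}$. Fix $(y,y')$ at which this coefficient does not vanish. The leading exponent of $\lambda$ is then at most $\gamma+\gamma'-\alpha$. Hence $|(\cL_1\varphi,\varphi')|\geqslant c\lambda^{\gamma+\gamma'-\alpha}$ for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemma~\ref{lm:up},
\[
\ff_\xi[u]+\lambda\|u\|^2\geqslant(1-C\e\lambda^{-\alpha}-C\e^2\lambda^{-2\alpha})((A+\lambda)u,u).
\]
Thus $g(E_\e)\geqslant-\lambda$ whenever $\e\leqslant c\lambda^\alpha$. We also note that
\begin{equation}\label{eq:half}
\cL_1\cN\ne\{0\}\quad\Longrightarrow\quad M(\lambda)\geqslant c\lambda^{-1/2}.
\end{equation}
Indeed, take $\varphi\in\cN_\theta$ with $\cL_1\varphi\neq0$ and a fixed $\varphi'\in\Dom(\Op_0(\theta))$ with $(\cL_1\varphi,\varphi')\ne0$.

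Let $\alpha=0$. Then $M$ is bounded and $E_\e\geqslant0$ for small $\e$. By \eqref{eq:half}, $\cL_1\cN=\{0\}$, so $0$ stays in the spectrum for constant configurations. This is case (a).

Let $\alpha>0$ and $r:=1/\alpha$. We already know that $M(\lambda)\asymp\lambda^{-\alpha}$ and $E_\e\geqslant-C\e^r$. Choose $\varphi=G(\theta)\phi$ and $\varphi'=G(\theta')\phi'$ admissible in the definition of $M(\lambda)$, with $|(\cL_1\varphi,\varphi')|\geqslant c\lambda^{-\alpha}$. Consider the four Bloch sums
\[
U_k=e^{\iu\theta\cdot k}\phi+\iu^je^{\iu\theta'\cdot k}\phi',\qquad j=0,1,2,3.
\]
By polarization, for each $k$ the four numbers $|(\cL_1(GU)_k,(GU)_k)|$ add up to at least $4|(\cL_1\varphi,\varphi')|$. Since $s_-<0<s_+$, we have $q(\cdot)\leqslant-c|(\cL_1\cdot,\cdot)|$. Hence $\la q((GU)_k)\ra\leqslant-c\lambda^{-\alpha}$ for one of the four sums.

Take $u=U^N$ with large $N$. Using $R\geqslant0$, Lemma~\ref{lm:packet} and \eqref{eq:norm}, we obtain
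\[
\inf_\xi\ff_\xi[u]+\lambda\|u\|^2\leqslant((A+\lambda)u,u)+\e\fq(Gu)\leqslant C-c\e\lambda^{-\alpha}.
\]
This is negative if $\lambda$ is a small multiple of $\e^r$. Therefore $E_\e\leqslant-c\e^r$, and (b) holds. The last assertion of the theorem is the first example of Section~\ref{s:ex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) If $(\cL_1\varphi,\varphi')\ne0$ for some $\varphi\in\cN_\theta$, $\varphi'\in\cN_{\theta'}$, then $M(\lambda)\geqslant c/\lambda$ and $r=1$.

Conversely, let $r=1$. Then there are $\varphi_\lambda,\varphi'_\lambda$ with $\|\varphi_\lambda\|^2_{\theta_\lambda,\lambda}\leqslant\lambda$, $\|\varphi'_\lambda\|^2_{\theta'_\lambda,\lambda}\leqslant\lambda$ and $|(\cL_1\varphi_\lambda,\varphi'_\lambda)|\geqslant c$. In particular $\|\varphi_\lambda\|\leqslant1$ and $\Op_0(\theta_\lambda)\varphi_\lambda\to0$. Along a sequence $\lambda\to0$ we have $\theta_\lambda\to\theta$. Here $\theta\in Z$, since otherwise $\varphi_\lambda\to0$ in $X$. By Lemma~\ref{lm:ker} and (F3), a subsequence of $\varphi_\lambda$ converges in $X$ to an element of $\cN_\theta$. The same applies to $\varphi'_\lambda$, and the form does not vanish on the two limits.

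(ii) This is \eqref{eq:half}.

(iii) Let $\|\varphi\|_{\theta,\lambda}\leqslant1$, and let $\theta_1\in Z$ be nearest to $\theta$. Then $|\theta-\theta_1|\,\|\varphi\|\leqslant C$. By Lemma~\ref{lm:ker}, $\varphi$ is the sum of an element of $\cN_{\theta_1}$ of norm at most $\lambda^{-1/2}$ and a remainder bounded in $X$. Hence $M(\lambda)\leqslant C\lambda^{-1/2}$ if the form vanishes on $\cN$, and $M$ is bounded if $\cL_1\cN=\{0\}$. It remains to use (i) and (ii).
\end{proof}

\section{The optimal constant configuration: Proof of Theorem~\ref{th3}}

Let the edge be regular. We first describe the reference operator $H$, using analytic perturbation theory \cite[Ch.~VII]{Ka}. For $(\theta,K)$ near $(\theta_0,0)$ in $\TT\times\mathfrak S$, the operator $\Op_0(\theta)+K$ has a simple eigenvalue $\Lambda(\theta,K)$ near zero, with a normalized eigenfunction $\psi(\theta,K)\in X$. Both are analytic in $(\theta,K)$. For small $K$ the fibres $\Op_0(\theta)+K$, $\theta\in\TT$, have no other spectrum in $[-z,c]$.

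By the implicit function theorem, $\Lambda(\cdot,K)$ has a unique minimum point $\theta_K$, which is non-degenerate and depends smoothly on $K$. The minimal value is $e_K$. We put $\psi_K:=\psi(\theta_K,K)$. Then
\begin{equation}\label{eq:pert}
|\theta_K-\theta_0|+\|\psi_K-\psi_0\|_X\leqslant C\|K\|,\qquad A(\theta)\geqslant c|\theta-\theta_K|^2.
\end{equation}
The first and second order perturbation formulas give
\[
\Lambda(\theta_0+p,t\cL_1+t^2\cL_2)=Q(p)+t\Lambda_1+2t\RE b_1(p)+t^2(b_2-b_0)+O(|p|^3+|t|^3).
\]
The mixed term comes from differentiating $(\cL_1\psi(\theta),\psi(\theta))$ and using $\RE(\nabla_\theta\psi(\theta_0),\psi_0)=0$. Minimizing over $p=O(t)$ we get
\begin{equation}\label{eq:eK}
e_K=t\Lambda_1+t^2(b_2-J_0)+O(t^3)\qquad\text{for }K=t\cL_1+t^2\cL_2.
\end{equation}

The next inequality takes the place of the decoupling boundary conditions in \cite{BHV18,BTV}.

\begin{lemma}\label{lm:poin}
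For $u\in\ell^2(\Gamma;Y)$ write $v=Gu$ as $v_k=a_k\psi_K+w_k$, with $a_k\in\mathbb C$ and $w_k\perp\psi_K$. Then, uniformly in small $K$,
\[
\|w\|_X^2+\int_\TT|\theta-\theta_K|^2|\widehat a(\theta)|^2\,d\theta\leqslant C(Au,u).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:AG} and \eqref{eq:pert},
\[
\|H(\theta)\widehat v(\theta)\|^2+|\theta-\theta_K|^2\|\widehat v(\theta)\|^2\leqslant C(A(\theta)\widehat u(\theta),\widehat u(\theta)).
\]
Apply Lemma~\ref{lm:ker} with $\theta_1=\theta_K$, note that $|\widehat a(\theta)|\leqslant\|\widehat v(\theta)\|$, and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Suppose first that $\cL_3$ is Lipschitz, and take $K=\cL(\e s_*)$. Then
\[
V_k=\tau_k(\cL_1+O(\e)),\qquad\tau_k:=\e(\xi_k-s_*),
\]
and $\tau_k\Lambda_1\geqslant0$ by the choice of $s_*$. In the notation of Lemma~\ref{lm:poin}, \eqref{eq:pert} and Young's inequality give
\[
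(V_kv_k,v_k)\geqslant|\tau_k|\big(\tfrac12|\Lambda_1||a_k|^2-C\|w_k\|_X^2\big),\qquad
\|V_kv_k\|^2\leqslant C\e|\tau_k|\big(|a_k|^2+\|w_k\|_X^2\big).
\]
Since $R$ is uniformly bounded, for small $\e$ we conclude that
\[
\ff_\xi[u]\geqslant(Au,u)-C\e\|w\|_X^2\geqslant0.
\]
Hence $E_\e\geqslant e_K$ by Lemma~\ref{lm:red}, and the configuration $\xi_k\equiv s_*$ gives equality.

In the general case, replacing $\cL_3$ by zero changes $E_\e$ by $O(\e^3)$. So \eqref{eq:lin} follows from \eqref{eq:eK}.
\end{proof}

\section{The quadratic term: Proof of Theorem~\ref{th4}}

Let the edge be regular and $\Lambda_1=0$. We take $K=t\cL_1$ with $t=\e s$, where $s\in[s_-,s_+]$ will be chosen below and need not lie in $\supp\mu$. We write $e_t,\theta_t,\psi_t$ for $e_K,\theta_K,\psi_K$. Formula \eqref{eq:eK} with $\cL_2=0$ and the Feynman--Hellmann formula give
\begin{equation}\label{eq:et}
e_t=-J_0t^2+O(t^3),\qquad(\cL_1\psi_t,\psi_t)=\frac{de_t}{dt}=-2J_0t+O(t^2).
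\end{equation}
Put
\[
f_t:=\cL_1\psi_t-(\cL_1\psi_t,\psi_t)\psi_t,\qquad J^t(p):=(H(\theta_t+p)^{-1}f_t,f_t),\quad p\ne0.
\]
For small $p$ and $t$, the function $J^t(p)$ is the sum of
\[
\frac{|(\psi(\theta_t+p,K),f_t)|^2}{\Lambda(\theta_t+p,K)-e_t}
\]
and a smooth function of $(p,t)$ coming from the rest of the spectrum. Since $f_t\perp\psi_t$, Taylor expansion yields
\begin{equation}\label{eq:Jsing}
J^t(p)=b_0^t+\frac{|b_1^t(p)|^2}{Q^t(p)}+O(|p|)
\end{equation}
uniformly in $t$. The number $b_0^t$, the linear form $b_1^t$ and the quadratic form $Q^t$ tend to $b_0$, $b_1$ and $Q$ as $t\to0$. Away from $p=0$ the function $J^t(p)$ is jointly continuous. Consequently $J$ is bounded, it is continuous on $\TT\setminus\{0\}$, and
\begin{equation}\label{eq:Jconv}
\lim_{t\to0}\sup_{p\ne0}|J^t(p)-J(p)|=0,\qquad
J_*:=\limsup_{p\to0,\ p\neq0}J(p)=b_0+\max_{p\ne0}\frac{|b_1(p)|^2}{Q(p)}\geqslant J_0.
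\end{equation}
In particular $\kappa_2$ is finite.

\paragraph{Upper bound.}
Let $\xi\in\Omega$ be $N\Gamma$-periodic and take $s=\la\xi\ra$. Consider the fibre of $H+V$, with respect to the lattice $N\Gamma$, which acts on the sequences $\sum_pe^{\iu(\theta_t+p)\cdot k}\phi_p$ with $p\in\frac{2\pi}N\ZZ^n/2\pi\ZZ^n$. On this fibre $H$ acts as $\bigoplus_pH(\theta_t+p)$. It has the simple eigenvalue $0$, isolated uniformly in $t$, with the eigenvector $e^{\iu\theta_t\cdot k}\psi_t$. Moreover,
\begin{equation}\label{eq:V}
V_k=\e\eta_k\cL_1+\e^2\xi_k^2\cL_2+O(\e^3),\qquad\eta_k:=\xi_k-s.
\end{equation}
As $\la\eta\ra=0$ and $\cL_1\psi_t=f+O(\e)$, second order perturbation theory produces the eigenvalue
\[
\e^2b_2\la\xi^2\ra-\e^2\sum_{p\ne0}J(p)|\widetilde\xi(p)|^2+O(\e^3),
\]
with a remainder depending on $\xi$. It belongs to the spectrum of $H+V=\Op_\e(\xi)-e_t$. By \eqref{eq:et}, $E_\e\leqslant\e^2\cE(\xi)+O(\e^3)$. Hence
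\begin{equation}\label{eq:upper}
\limsup_{\e\to0}\e^{-2}E_\e\leqslant\kappa_2.
\end{equation}

\paragraph{Lower bound.}
The preceding expansion is not uniform in the period, and long waves may feel the value $J_*$ instead of $J_0$. The next lemma shows that this causes no loss if $s$ is chosen properly.

\begin{lemma}\label{lm:layer}
There is $s\in[s_-,s_+]$ such that all periodic $\xi\in\Omega$ satisfy
\[
\cE(\xi)-(J_*-J_0)(\la\xi\ra-s)^2\geqslant\kappa_2.
\]
\end{lemma}

\begin{proof}
Let $\xi,\xi'\in\Omega$ be $N_0\Gamma$-periodic, let $\Delta:=\xi-\xi'$ and $0<\tau<1$. We claim that
\begin{equation}\label{eq:layer}
\kappa_2\leqslant\tau\cE(\xi)+(1-\tau)\cE(\xi')-\tau(1-\tau)(J_*-J_0)\la\Delta\ra^2.
\end{equation}
Fix $l\in\ZZ^n\setminus\{0\}$, and let $\chi$ be the $1$-periodic extension of $\mathbf 1_{[0,\tau)}$ from $[0,1)$. For a large prime $N$ consider the periodic configuration
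\[
\zeta_k:=\xi'_k+\chi(l\cdot k/N)\Delta_k.
\]
It consists of alternating layers of $\xi$ and $\xi'$, so $\zeta\in\Omega$.

For integers $x$ write $\chi(x/N)=\sum_{|j|<N/2}c_{j,N}e^{2\pi\iu jx/N}$. As $N\to\infty$, the $c_{j,N}$ tend to the Fourier coefficients $c_j$ of $\chi$, and $\sum_j|c_{j,N}|^2=c_{0,N}\to\tau=\sum_j|c_j|^2$. So the sequences $(|c_{j,N}|^2)_j$ converge in $\ell^1$. Also $\sum_{j\ne0}|c_j|^2=\tau(1-\tau)$.

The frequencies $p+2\pi jl/N$, with $p\in\frac{2\pi}{N_0}\ZZ^n/2\pi\ZZ^n$ and $|j|<N/2$, are distinct. The corresponding coefficient of $\zeta$ is $\widetilde{\xi'}(p)+c_{0,N}\widetilde\Delta(p)$ for $j=0$, and $c_{j,N}\widetilde\Delta(p)$ otherwise. For fixed $j\ne0$, the value $J(p+2\pi jl/N)$ tends to $J(p)$ if $p\ne0$. By \eqref{eq:Jsing} it tends to $J_{[l]}:=b_0+|b_1(l)|^2/Q(l)$ if $p=0$. We use the identity
\[
|x+\tau y|^2+\tau(1-\tau)|y|^2=\tau|x+y|^2+(1-\tau)|x|^2
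\]
and Parseval's formula for $\la\zeta^2\ra$, and obtain
\[
\cE(\zeta)\to\tau\cE(\xi)+(1-\tau)\cE(\xi')-\tau(1-\tau)(J_{[l]}-J_0)\la\Delta\ra^2.
\]
Rational directions are dense, so $\sup_lJ_{[l]}=J_*$. This proves \eqref{eq:layer}.

Now let $\xi'$ run through a minimizing sequence for $\cE$ along which $\la\xi'\ra$ converges, and call the limit $s$. Passing to the limit in \eqref{eq:layer}, subtracting $(1-\tau)\kappa_2$ and dividing by $\tau$, we get
\[
\kappa_2\leqslant\cE(\xi)-(1-\tau)(J_*-J_0)(\la\xi\ra-s)^2.
\]
It remains to let $\tau\to0$.
\end{proof}

We fix this $s$ and put $\Psi(x):=b_2x^2-J_0(2sx-s^2)$.

\begin{lemma}\label{lm:weight}
Let $\xi^j\in\Omega$ and $a^j\in\ell^2(\Gamma)$ satisfy $\|a^j\|\to1$ and $\int_\TT|p|^2|\widehat{a^j}(p)|^2dp\to0$. Then, with $\eta^j:=\xi^j-s$,
\[
\liminf_{j\to\infty}\Big(\sum_k\Psi(\xi_k^j)|a_k^j|^2-\int_\TT J(p)|\widehat{\eta^ja^j}(p)|^2\,dp\Big)\geqslant\kappa_2.
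\]
\end{lemma}

\begin{proof}
We may assume that $\|a^j\|=1$ and that the expression converges. We may also assume that the probability measures $\sum_k|a_k^j|^2\delta_{\xi^j_{\cdot+k}}$ on the compact space $\Omega$ converge weakly to some $\PP$. Since $\|a^j_{\cdot+l}-a^j\|\to0$ for each $l$, the measure $\PP$ is shift invariant. For the same reason,
\[
\int_\TT e^{\iu p\cdot l}|\widehat{\eta^ja^j}|^2dp=\sum_k\eta^j_{k+l}\eta^j_ka^j_{k+l}\overline{a^j_k}\longrightarrow\int_\Omega(\xi_l-s)(\xi_0-s)\,d\PP.
\]
So the measures $|\widehat{\eta^ja^j}|^2dp$ converge weakly to the spectral measure $\nu_\PP$ of the stationary field $\xi-s$. Let $\overline J$ coincide with $J$ off zero, and let $\overline J(0):=J_*$. This function is bounded and upper semicontinuous. Hence the limit in question is at least
\[
I(\PP):=\int_\Omega\Psi(\xi_0)\,d\PP-\int_\TT\overline J\,d\nu_\PP.
\]
The spectral measure of a mixture is the mixture of the spectral measures. By ergodic decomposition it therefore suffices to prove $I(\PP)\geqslant\kappa_2$ for ergodic $\PP$.

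Let $\PP$ be ergodic with mean $\bar s:=\int\xi_0\,d\PP$. By the mean ergodic theorem, $\nu_\PP=(\bar s-s)^2\delta_0+\nu'$, where $\nu'$ is the spectral measure of $\xi-\bar s$ and $\nu'(\{0\})=0$. Take a configuration which is generic for $\PP$ along the cubes $B_N$. Let $\zeta^N\in\Omega$ be the periodic extension of its restriction to $B_N$. Then
\[
\la\zeta^N\ra\to\bar s,\qquad\la\zeta^N_{k+l}\zeta^N_k\ra\to\int\xi_l\xi_0\,d\PP\quad\text{for each }l.
\]
Thus $\sum_{p\ne0}|\widetilde{\zeta^N}(p)|^2\delta_p\to\nu'$ weakly. As $J$ is bounded and continuous $\nu'$-almost everywhere,
\[
\cE(\zeta^N)\to b_2\int\xi_0^2\,d\PP-J_0\bar s^2-\int J\,d\nu'=I(\PP)+(J_*-J_0)(\bar s-s)^2.
\]
Lemma~\ref{lm:layer} applied to $\zeta^N$ now gives $I(\PP)\geqslant\kappa_2$.
\end{proof}

We can now complete the proof. Let $\xi\in\Omega$ and $\|u\|=1$. Decompose $v=Gu$ as in Lemma~\ref{lm:poin}, and put $F_k:=\eta_ka_kf_t$. Note that $(w_k,\cL_1\psi_t)=(v_k,f_t)$ and $\|a\|+\|w\|_X\leqslant C$. From \eqref{eq:pert}, \eqref{eq:et} and \eqref{eq:V} we get
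\begin{gather*}
(Vv,v)=2\e\RE(v,F)+\e^2\sum_k(b_2\xi_k^2-2J_0s\eta_k)|a_k|^2+O(\e^3+\e^2\|w\|_X+\e\|w\|_X^2),\\
\|Vv-\e F\|\leqslant C(\e^2+\e\|w\|_X),\qquad\|R-z^{-1}G\|\leqslant C\e.
\end{gather*}
Since $\e^2\|w\|_X\leqslant\e^3+\e\|w\|_X^2$, Lemma~\ref{lm:poin} gives
\begin{equation}\label{eq:flow}
\begin{aligned}
\ff_\xi[u]\geqslant{}&(1-C\e)(Au,u)+2\e\RE(u,GF)-\e^2z^{-1}(GF,F)\\
&+\e^2\sum_k(b_2\xi_k^2-2J_0s\eta_k)|a_k|^2-C\e^3.
\end{aligned}
\end{equation}
For $\theta\ne\theta_t$ we have $G(\theta)^2A(\theta)^{-1}+z^{-1}G(\theta)=H(\theta)^{-1}$. Also $\widehat F=\widehat{\eta a}\,f_t$. The Cauchy--Schwarz inequality therefore gives $|(u,GF)|^2\leqslant\Theta\,(Au,u)$, where
\[
\Theta:=\int_\TT\|A(\theta)^{-1/2}G(\theta)\widehat F(\theta)\|^2d\theta
=\int_\TT J^t(p)|\widehat{\eta a}(\theta_t+p)|^2dp-z^{-1}(GF,F)\leqslant C.
\]

Choose $\xi$ and $u$ attaining the infimum in Lemma~\ref{lm:red} up to $\e^3$. By \eqref{eq:et} and \eqref{eq:upper}, $\ff_\xi[u]\leqslant C\e^2$. So \eqref{eq:flow} implies $(Au,u)\leqslant C\e^2$ and $\ff_\xi[u]=O(\e^2)$. In particular $E_\e-e_t=\ff_\xi[u]+O(\e^3)$. By \eqref{eq:AG} and Lemma~\ref{lm:poin}, the sequence $a'_k:=e^{-\iu\theta_t\cdot k}a_k$ satisfies
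\[
\|a'\|=1+O(\e),\qquad\int_\TT|p|^2|\widehat{a'}(p)|^2dp\leqslant C\e^2.
\]
We insert $(Au,u)+2\e\RE(u,GF)\geqslant-\e^2\Theta$ into \eqref{eq:flow} and add $e_t=-\e^2J_0s^2+O(\e^3)$. The result is
\[
\e^{-2}E_\e\geqslant\sum_k\Psi(\xi_k)|a'_k|^2-\int_\TT J^t(p)|\widehat{\eta a'}(p)|^2dp-C\e.
\]
By \eqref{eq:Jconv} we may replace $J^t$ by $J$ with an error $o(1)$. Lemma~\ref{lm:weight}, applied along any sequence $\e\to0$, yields $\liminf\e^{-2}E_\e\geqslant\kappa_2$. Together with \eqref{eq:upper} this proves Theorem~\ref{th4}.\qed

\end{document}
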